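\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rec}[1]{\underline{#1}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\UV}{\mathit{UV}}
\newcommand{\get}{\mathit{get}}

\title{Unifying Higher-Order Rational Patterns\\ by Pruning and Merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller's pattern fragment of higher-order unification is decidable and has most general unifiers. Chen and Pfenning showed that both properties survive when terms may be circular and are compared by their infinite unfoldings. We give a short proof of their theorem. It treats recursion constants as metavariables and their definitions as equations, and solves the resulting system with three rules, each of which lowers the same natural number. The proof also shows that the unifier is computable in polynomial time and is most general even among non-rational unifiers.
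\end{abstract}

\section{Introduction}

Logic programming and type reconstruction both require finding values for metavariables that make given terms equal. For $\lambda$-terms this problem is undecidable \cite{Huet73}. If metavariables are applied only to distinct bound variables, it becomes decidable, and every solvable instance has a most general unifier \cite{Miller91}. The logical framework CoLF \cite{CoLF} adds recursive definitions and identifies terms that unfold to the same infinite tree. Chen and Pfenning \cite{CP} extended Miller's theorem to these \emph{higher-order rational terms}.

The difficulty of the extension lies in scoping. Consider the problem
\[
\lambda x.\,\lambda y.\,F\,x \doteq \lambda x.\,\lambda y.\,\rec r\,x\,y
\qquad\text{where}\qquad
\rec r =_d \lambda x.\,\lambda y.\,x\,(\rec r\,x\,y).
\]
The metavariable $F$ has no access to $y$, although $y$ is passed to $\rec r$. The problem is solvable nonetheless, because $y$ never appears in the unfolding $x\,(x\,(x\,\cdots))$. The algorithm of \cite{CP} leaves definitions unchanged, so it introduces a new recursion constant without the argument $y$ and rebuilds its body by imitation and projection. That algorithm saturates the problem under nineteen rules. Its termination proof uses a lexicographic order on three multisets, and its output is verified by a case analysis of saturated problems.

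In this paper, we remove the distinction between recursion constants and metavariables. A recursive definition has exactly one solution, so nothing is lost by reading it as an equation. The argument $y$ of $\rec r$ can then be deleted in place, just as Miller deletes an argument of a metavariable. Together with two rules from first-order unification, this turns any solvable problem into a list of recursive definitions, and that list presents the most general unifier. No rule adds a constructor or variable head, so termination is a matter of counting. We thus prove the theorem of \cite{CP} with a different algorithm, and make no claim about the saturation procedure itself.

We define the problem and state the theorem (Sections~\ref{sec:problem} and~\ref{sec:unifiers}), flatten the input (Section~\ref{sec:pre}), and give the algorithm with examples (Sections~\ref{sec:alg}--\ref{sec:examples}). Section~\ref{sec:correct} proves it correct, without appeal to any outside result. First-order rational unification is the special case in which no variables occur.

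\section{Higher-Order Pattern Unification}

\subsection{Problem Formulation}\label{sec:problem}

We follow the formulation of \cite{CP}. There are constructors $c$, variables $x,y,z,u,v,w$, metavariables $F,H,X,Y,Z$, and recursion constants $\rec r$. Each has a simple type, and fresh symbols of every type are available. We write $\bar x$ for a list of pairwise distinct variables, and $[\bar y/\bar x]$ for simultaneous renaming.
\[
\begin{array}{ll}
\text{Terms} & T ::= \lambda\bar x.\,h\,T_1\cdots T_n \mid \lambda\bar x.\,X\,\bar y \mid \lambda\bar x.\,\rec r\,\bar y\\
\text{Rigid heads} & h ::= c\mid x\\
\text{Unification contexts} & \Delta ::= [\,] \mid \Delta,\ T\doteq T' \mid \Delta,\ \rec r =_d T
\end{array}
\]
Terms are well typed, and the body following $\lambda\bar x$ has base type. Hence every metavariable takes a fixed number of arguments, its \emph{width}. Terms are taken modulo $\alpha$-equivalence, with bound variables named apart from free ones. A \emph{node} of a term is an occurrence of a body in it. It is \emph{rigid} if its head is some $h$, and a \emph{leaf} if it has the form $X\,\bar y$. The arguments $\bar y$ are not $\eta$-expanded and do not count as nodes.

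The two sides of an equation have the same type and may have free variables. Every recursion constant in $\Delta$ has exactly one definition, which is a closed term of its type whose head is not a recursion constant. Definitions may contain metavariables.\footnote{We also allow a metavariable as the head of a definition, as in the flattened contexts of \cite{CP}. Such a definition can always be inlined.} We write $\FV(T)$ for the free variables of $T$, and $\UV(\Delta)$ for the metavariables of $\Delta$.

\subsection{Term Equality and Unifiers}\label{sec:unifiers}

A \emph{tree} is a possibly infinite term without recursion constants that has finitely many free variables. Two trees are equal if, for every $k$, their first $k$ levels of nodes agree up to $\alpha$-equivalence.

A \emph{substitution} $\sigma$ assigns to each metavariable a closed tree of its type. Any $X$ that we do not mention gets the trivial value $\lambda\bar u.\,X\,\bar u$. The instance $t\sigma$ of a tree $t$ is obtained by replacing every leaf $X\,\bar y$ by $[\bar y/\bar u]s$, where $\sigma(X)=\lambda\bar u.\,s$. Composition is defined by $(\sigma\tau)(X)=\sigma(X)\tau$, so that $t(\sigma\tau)=(t\sigma)\tau$. Since values are closed, $\FV(t\sigma)\subseteq\FV(t)$, and instantiation commutes with permutations of variables.

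A \emph{system} is a finite list of equations between finite terms without recursion constants. A substitution $\sigma$ \emph{solves} it if $T\sigma=T'\sigma$ for each equation $T\doteq T'$. In that case every $\sigma\tau$ solves it too. Note that an equation
\[
X\,\bar x\doteq T\qquad\text{with }\FV(T)\subseteq\bar x
\]
says precisely that $\sigma(X)=\lambda\bar x.\,T\sigma$. We call such an equation a \emph{definition of $X$}. A system is \emph{solved} if it consists of definitions of distinct metavariables, and no right-hand side has a defined metavariable as its head.

\begin{lemma}[Unfolding]\label{lem:unfold}
Let $D$ be solved. For every $\sigma$, exactly one solution of $D$ agrees with $\sigma$ on the metavariables that $D$ does not define.
\end{lemma}

\begin{proof}
Consider the substitutions $\tau$ that agree with $\sigma$ on those metavariables. The solutions among them are the fixed points of the map $\Phi$ that resets $\tau(X)$ to $\lambda\bar x.\,T\tau$ for each $X\,\bar x\doteq T$ in $D$. Defined metavariables occur in $T$ only below the head. So if $\tau$ and $\tau'$ agree on the first $k$ levels, then $\Phi\tau$ and $\Phi\tau'$ agree on the first $k+1$. Hence any two fixed points are equal, and the iterates $\Phi^k\sigma$ converge level by level to a fixed point.
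\end{proof}

The solution $\delta_D$ obtained when $\sigma$ is the identity is the \emph{unfolding} of $D$. It satisfies
\begin{equation}\label{eq:absorb}
\delta_D\,\tau=\tau\qquad\text{for every solution $\tau$ of $D$,}
\end{equation}
because both sides solve $D$ and they agree on the undefined metavariables.

Given a context $\Delta$, replace each recursion constant $\rec r$ by a fresh metavariable $R$, and write each definition $\rec r=_d\lambda\bar x.\,T$ as $R\,\bar x\doteq T$. The definitions become a solved system $D_\Delta$, and the equations become a system $E_\Delta$. A term $T$ \emph{denotes} the tree $T\delta_{D_\Delta}$, whose finite truncations are the definitional expansions of \cite{CP}. A closed tree is \emph{rational} if it is denoted by a closed term under finitely many definitions, which together form a \emph{presentation} of it. A substitution is rational if its nontrivial values are rational and finite in number. The substitutions of \cite{CP} are presentations of these.

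A \emph{unifier} of $\Delta$ is a substitution that makes both sides of every equation denote the same tree, once its values are inserted for $\UV(\Delta)$ in the equations and in the definitions. By Lemma~\ref{lem:unfold}, the recursion constants then denote the only trees that satisfy their definitions. Therefore
\begin{equation}\label{eq:unifier}
\text{$\sigma$ is a unifier of $\Delta$}\iff\text{$\sigma$ agrees on $\UV(\Delta)$ with a solution of $D_\Delta,E_\Delta$.}
\end{equation}

\begin{theorem}[Decidability and Most General Unifiers]\label{thm:main}
There is a polynomial-time algorithm that decides whether a context $\Delta$ has a unifier and, if so, returns a presentation of a rational unifier $\mu$ that is most general: every unifier $\sigma$ agrees on $\UV(\Delta)$ with $\mu\tau$ for some $\tau$. If $\sigma$ is rational, then $\tau$ can be chosen rational.
\end{theorem}

Without the time bound, and for rational $\sigma$, this is the theorem of Chen and Pfenning. As usual, unifiers are compared only on $\UV(\Delta)$, since $\mu$ may introduce new metavariables.

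\subsection{Preprocessing}\label{sec:pre}

Let $N$ range over leaves. A system is \emph{flat} if every equation has one of two forms:
\[
\text{a \emph{link}}\quad X\,\bar x\doteq N,
\qquad\qquad
\text{a \emph{rigid equation}}\quad X\,\bar x\doteq h\,(\lambda\bar z_1.\,N_1)\cdots(\lambda\bar z_n.\,N_n).
\]
To flatten $D_\Delta,E_\Delta$, first strip the outer abstractions from each equation, using the same fresh variables on both sides. Then, while there is a rigid node $S$ that is not a whole right-hand side, replace it by $X\,\bar v$ and add the equation $X\,\bar v\doteq S$. Here $X$ is fresh and $\bar v$ lists $\FV(S)$. Each step lowers the number of such nodes by one, so we reach a flat system $E_0$.

The added equation says that $\sigma(X)=\lambda\bar v.\,S\sigma$, and it gives $X\,\bar v$ and $S$ the same instance. So a solution of the new system solves the old one, and a solution of the old system solves the new one after its value at $X$ is reset. Hence \eqref{eq:unifier} still holds with $E_0$ in place of $D_\Delta,E_\Delta$.

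\subsection{The Algorithm}\label{sec:alg}

A \emph{state} $(\theta,E)$ consists of a flat system $E$ and a substitution $\theta$, of which we store only the values on $\UV(\Delta)$. We start from $(\mathrm{id},E_0)$. To \emph{apply} a substitution $\rho$ is to pass to $(\theta\rho,E\rho)$. The following rules are used in any order, for as long as possible.

\begin{description}
\item[\textsc{Prune}.] Let $Y\,y_1\cdots y_m$ be a leaf of $T$ in an equation $X\,\bar x\doteq T$. Suppose that, for some $i$, either
\begin{enumerate}
\item[(a)] $y_i$ is free in $T$ and is not in $\bar x$, or
\item[(b)] the equation is a link with $X=Y$ and $x_i\neq y_i$.
\end{enumerate}
Apply $[\,Y:=\lambda\bar u.\,Y'\,\bar u'\,]$, where $Y'$ is fresh and $\bar u'$ is $\bar u$ without $u_i$.

\item[\textsc{Elim}.] Let $X\,\bar x\doteq Y\,\bar y$ be a link on which \textsc{Prune} cannot be used. Delete it and apply $[\,X:=\lambda\bar x.\,Y\,\bar y\,]$.

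\item[\textsc{Merge}.] Take two rigid equations with the same metavariable on the left. Permute the variables of the second so that the left-hand sides coincide:
\[
X\,\bar x\doteq h\,(\lambda\bar z_1.\,N_1)\cdots(\lambda\bar z_n.\,N_n),
\qquad
X\,\bar x\doteq h'\,\cdots.
\]
If $h\neq h'$, \emph{fail}. Otherwise, by typing, the second right-hand side can be written as $h\,(\lambda\bar z_1.\,N'_1)\cdots(\lambda\bar z_n.\,N'_n)$ with the same binders. Replace the second equation by the links $N_1\doteq N_1',\dots,N_n\doteq N_n'$.
\end{description}
The algorithm also \emph{fails} if some rigid equation $X\,\bar x\doteq v\,\cdots$ has as its head a variable $v\notin\bar x$. There is no occurs check.

In \textsc{Elim} we have $\bar y\subseteq\bar x$, since (a) does not hold, so the value given to $X$ is closed. The substitutions in \textsc{Prune} and \textsc{Elim} replace a leaf by a leaf with distinct arguments taken from the old ones. Thus all rules preserve typing and flatness, and every value of $\theta$ keeps the form $\lambda\bar u.\,N$.

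\subsection{Solved Systems}\label{sec:solved}

Suppose the algorithm stops in a state $(\theta,E)$ without failing. Then $E$ has no links, since every link admits \textsc{Prune} or \textsc{Elim}. Its left-hand metavariables are distinct, since \textsc{Merge} cannot be used. Finally, each equation $X\,\bar x\doteq T$ has $\FV(T)\subseteq\bar x$: any other free variable would be the head of $T$, causing failure, or an argument of a leaf, admitting \textsc{Prune}. So $E$ is solved.

The output $\mu$ is the restriction of $\theta\delta_E$ to $\UV(\Delta)$. The final state is itself a presentation of $\mu$, once the metavariables that $E$ defines are read as recursion constants. In particular, $\mu$ is rational.

\subsection{Examples}\label{sec:examples}

The problem in the introduction, with $x,y:*\to*$, is solved in two steps.
\[
\begin{array}{lll}
R\,x\,y\doteq x\,(R\,x\,y), & F\,x\doteq R\,x\,y & \text{given}\\
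R'\,x\doteq x\,(R'\,x), & F\,x\doteq R'\,x & \text{by \textsc{Prune} (a)}\\
R'\,x\doteq x\,(R'\,x) & & \text{by \textsc{Elim}}
\end{array}
\]
The output is $F:=\lambda x.\,\rec r'\,x$ with $\rec r'=_d\lambda x.\,x\,(\rec r'\,x)$. If the definition is changed to $\rec r=_d\lambda x.\,\lambda y.\,x\,(\rec r\,y\,x)$, the first step yields $R'\,x\doteq x\,(R'\,y)$. Pruning again yields $R''\doteq x\,R''$, and the algorithm fails. Indeed, the unfolding now contains $y$.

The next problem is the stream processor example of \cite[Section~3.6.4]{CP}, written with the metavariable on the left.
\[
\begin{array}{lll}
H\,x\doteq\get\,(\lambda y.\,H\,y), & H\,x\doteq\get\,(\lambda y.\,H\,x) & \text{given}\\
H\,x\doteq\get\,(\lambda y.\,H\,y), & H\,y\doteq H\,x & \text{by \textsc{Merge}}\\
H'\doteq\get\,(\lambda y.\,H'), & H'\doteq H' & \text{by \textsc{Prune} (b)}\\
H'\doteq\get\,(\lambda y.\,H') & & \text{by \textsc{Elim}}
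\end{array}
\]
The output is $H:=\lambda x.\,\rec r$ with $\rec r=_d\get\,(\lambda y.\,\rec r)$.

\subsection{Correctness of the Algorithm}\label{sec:correct}

We show in turn that the rules preserve unifiers, that they terminate, and that the output is most general. Say that a state $(\theta,E)$ \emph{describes} $\sigma$ if $\sigma$ agrees on $\UV(\Delta)$ with $\theta\tau$ for some solution $\tau$ of $E$. By Section~\ref{sec:pre}, the initial state describes exactly the unifiers of $\Delta$.

\begin{theorem}[Correspondence]\label{thm:corr}
No step changes the set of substitutions described. If the algorithm fails, that set is empty.
\end{theorem}

\begin{proof}
Permuting the variables of an equation does not change its solutions. Given the first equation in \textsc{Merge}, the second holds if and only if the two right-hand sides have the same instance. This is impossible if $h\neq h'$, and otherwise is equivalent to the new links. The other kind of failure is also justified, since every instance of $X\,\bar x$ has its free variables in $\bar x$.

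Each of \textsc{Prune} and \textsc{Elim} applies a substitution $\rho$ and leads to $(\theta\rho,E\rho)$, except that \textsc{Elim} omits its link. This omission is harmless, because $\rho$ makes the link trivial: either $X\neq Y$, or $\bar x=\bar y$ since (b) does not hold. Now $\tau'$ solves $E\rho$ if and only if $\rho\tau'$ solves $E$, and $(\theta\rho)\tau'=\theta(\rho\tau')$. So whatever the new state describes, the old one describes too. For the converse, it suffices to write each solution $\tau$ of $E$ as $\rho\tau'$ on the metavariables of the old state.

For \textsc{Elim}, the link says that $\tau(X)=\lambda\bar x.\,(Y\,\bar y)\tau$, that is, $\tau=\rho\tau$.

For \textsc{Prune}, let $\tau(Y)=\lambda\bar u.\,s$, and suppose that $u_i$ occurs free in $s$. In case (a), $y_i$ would be free in $T\tau$ but not in $(X\,\bar x)\tau$. In case (b), the two sides would have the different variables $x_i$ and $y_i$ at the place of that occurrence. Both are impossible, so $\lambda\bar u'.\,s$ is closed. Let $\tau'$ give this value to $Y'$ and agree with $\tau$ elsewhere. Then $\rho\tau'$ agrees with $\tau$ except at the fresh $Y'$.
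\end{proof}

\begin{theorem}[Termination]\label{thm:term}
The algorithm stops in polynomial time.
\end{theorem}

\begin{proof}
Let the \emph{weight} of $E$ be the number of nodes on its right-hand sides plus the sum of the widths of its metavariables. \textsc{Prune} lowers one width and keeps the number of nodes. \textsc{Elim} removes one right-hand node. \textsc{Merge} replaces $n+1$ right-hand nodes by $n$. The last two rules introduce no metavariable. So every step lowers the weight.

If $\Delta$ has size $\ell$, types included, then $E_0$ has $O(\ell)$ nodes and all its widths are at most $\ell$. Hence there are $O(\ell^2)$ steps. No step increases the number of right-hand nodes, the largest width, or the length of a binder list. So all states have polynomial size, and each step takes polynomial time.
\end{proof}

\begin{theorem}[Correctness of Unifiers]\label{thm:mgu}
If the algorithm does not fail, its output $\mu$ is a unifier of $\Delta$, and every unifier agrees on $\UV(\Delta)$ with some $\mu\tau$.
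\end{theorem}

\begin{proof}
By Theorem~\ref{thm:corr}, the final state $(\theta,E)$ describes exactly the unifiers. It describes $\mu$, because $\delta_E$ solves $E$. Any unifier agrees on $\UV(\Delta)$ with $\theta\tau$ for some solution $\tau$ of $E$, and $\theta\tau=\theta\delta_E\tau$ by \eqref{eq:absorb}.
\end{proof}

It remains to see that $\tau$ can be chosen rational when the given unifier is.

\begin{lemma}[Subtrees]\label{lem:sub}
If $s$ is the subtree at a node of a rational tree and $\FV(s)\subseteq\bar y$, then $\lambda\bar y.\,s$ is rational.
\end{lemma}

\begin{proof}
By induction on depth, the subtree at any node is, up to a permutation of variables, denoted by one of the finitely many nodes of the presentation. So these subtrees fall into finitely many classes under permutation. For each class choose a member $t$, a list $\bar v$ of exactly its free variables, and a new recursion constant $\rec r_t$. Every subtree $t'$ is then $[\bar w/\bar v]t$ for one such $t$, where $\bar w$ lists exactly $\FV(t')$. Call $\rec r_t\,\bar w$ a \emph{name} of $t'$.

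Define $\rec r_t$ to be $\lambda\bar v.\,t$ with the subtrees directly below the root replaced by names. These definitions are closed and the trees $\lambda\bar v.\,t$ satisfy them, so by Lemma~\ref{lem:unfold} every name denotes its subtree. Abstracting a name of $s$ over $\bar y$ gives a closed term that denotes $\lambda\bar y.\,s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:corr}--\ref{thm:mgu} give all but the last sentence. Let $\sigma$ be rational and agree with $\mu\tau$ on $\UV(\Delta)$. We may take $\tau$ to be trivial except on the finitely many metavariables $Z$ that occur in some $\mu(H)$ with $H\in\UV(\Delta)$. If $Z\,\bar y$ is a leaf of $\mu(H)$, then $\tau(Z)=\lambda\bar y.\,s$, where $s$ is the subtree of $\sigma(H)$ at the same place. This value is rational by Lemma~\ref{lem:sub}.
\end{proof}

\begin{remark}
The flattened contexts of \cite{CP} mark each metavariable as \emph{contractive} or \emph{recursive}. In terms of trees, the only effect is that the value of a contractive metavariable may not have a recursive metavariable as its head. The theorem holds for this variant too. Compute $\mu$ ignoring the marks, and rename the metavariables in its values to fresh ones. Mark such a $Z$ contractive if it is the head of $\mu(H)$ for some contractive $H$, and recursive otherwise. Then $\mu$ respects the marks. If a unifier $\sigma$ respects them, so does the $\tau$ chosen above, because for such $Z$ and $H$ the heads of $\tau(Z)$ and $\sigma(H)$ agree up to renaming.
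\end{remark}

\section{Related Work}

The theorem and its formulation are due to Chen and Pfenning \cite{CP}, whose proof is the only earlier one we know. They also flatten their input, and they leave the analysis of complexity to future work. Their terms are a form of Huet's regular B\"ohm trees \cite{Huet98}.

The individual rules used here are not new. \textsc{Prune} and \textsc{Elim} are the pruning and flexible-flexible steps of Miller \cite{Miller91} and Nipkow \cite{Nipkow93}. \textsc{Merge} descends from Martelli and Montanari \cite{MM82}; see the survey of Jouannaud and Kirchner \cite{JK91}. Huet \cite{Huet76}, Colmerauer \cite{Colmerauer82} and Jaffar \cite{Jaffar84} unified first-order rational trees by solving equations without an occurs check. Meister, Djelloul and Fr\"uhwirth \cite{MDF06} use flattening to obtain a quadratic bound for such a solver. Lemma~\ref{lem:unfold} is the classical unique-solution property of guarded equations \cite{Courcelle83}. Lemma~\ref{lem:sub} rests on the finiteness of the set of subtrees up to renaming, a view of rational $\lambda$-trees developed by Milius and Wi{\ss}mann \cite{MW15}.

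The closest procedures are those for finite terms with binders. Qian \cite{Qian96} gave a linear-time algorithm for finite patterns, and Boudet \cite{Boudet00} recast pattern unification in first-order style with DAG-solved forms. Levy and Villaret \cite{LV10} gave a quadratic algorithm for nominal unification. Schmidt-Schau{\ss} et al.\ \cite[Section~2]{SKLVK22} describe flattening, the flat \textsc{Merge} rule, and essentially our count of nodes for finite first-order and nominal terms. Their own extension to recursive let does not identify terms with equal unfoldings. Our contribution is to show that this standard machinery proves the rational pattern theorem directly, once recursion constants are pruned and merged like metavariables.

\section{Conclusion}

Reading recursive definitions as equations reduces the unification of higher-order rational patterns to three rules. Termination follows from a single count, and generality follows from the uniqueness of unfoldings. The resulting algorithm runs in polynomial time, and a problem that is solvable in arbitrary infinite trees is already solvable in rational ones. We have not tried to optimize the running time, and have not considered dependent types or the validity conditions of CoLF.

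\begin{thebibliography}{99}
\small

\bibitem{Boudet00}
A.~Boudet. Unification of higher-order patterns modulo simple syntactic equational theories. \emph{Discrete Mathematics and Theoretical Computer Science} 4:11--30, 2000.

\bibitem{CoLF}
Z.~Chen and F.~Pfenning. A logical framework with higher-order rational (circular) terms. In \emph{FoSSaCS}, 2023. arXiv:2210.06663.

\bibitem{CP}
Z.~Chen and F.~Pfenning. A saturation-based unification algorithm for higher-order rational patterns. arXiv:2312.07263, 2023.

\bibitem{Colmerauer82}
A.~Colmerauer. Prolog and infinite trees. In \emph{Logic Programming}. Academic Press, 1982.

\bibitem{Courcelle83}
B.~Courcelle. Fundamental properties of infinite trees. \emph{Theoretical Computer Science} 25, 1983.

\bibitem{Huet73}
G.~Huet. The undecidability of unification in third order logic. \emph{Information and Control} 22, 1973.

\bibitem{Huet76}
G.~Huet. \emph{R\'esolution d'\'equations dans des langages d'ordre $1,2,\dots,\omega$}. Th\`ese d'\'Etat, Universit\'e Paris VII, 1976.

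\bibitem{Huet98}
G.~Huet. Regular B\"ohm trees. \emph{Mathematical Structures in Computer Science} 8, 1998.

\bibitem{Jaffar84}
J.~Jaffar. Efficient unification over infinite terms. \emph{New Generation Computing} 2, 1984.

\bibitem{JK91}
J.-P.~Jouannaud and C.~Kirchner. Solving equations in abstract algebras: A rule-based survey of unification. In \emph{Computational Logic: Essays in Honor of Alan Robinson}. MIT Press, 1991.

\bibitem{LV10}
J.~Levy and M.~Villaret. An efficient nominal unification algorithm. In \emph{RTA}, 2010.

\bibitem{MM82}
A.~Martelli and U.~Montanari. An efficient unification algorithm. \emph{ACM Transactions on Programming Languages and Systems} 4, 1982.

\bibitem{MDF06}
M.~Meister, K.~Djelloul, and T.~Fr\"uhwirth. Complexity of a CHR solver for existentially quantified conjunctions of equations over trees. In \emph{CSCLP}, 2006.

\bibitem{MW15}
S.~Milius and T.~Wi{\ss}mann. Finitary corecursion for the infinitary lambda calculus. In \emph{CALCO}, 2015. arXiv:1505.07736.

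\bibitem{Miller91}
D.~Miller. A logic programming language with lambda-abstraction, function variables, and simple unification. \emph{Journal of Logic and Computation} 1, 1991.

\bibitem{Nipkow93}
T.~Nipkow. Functional unification of higher-order patterns. In \emph{LICS}, 1993.

\bibitem{Qian96}
Z.~Qian. Unification of higher-order patterns in linear time and space. \emph{Journal of Logic and Computation} 6, 1996.

\bibitem{SKLVK22}
M.~Schmidt-Schau{\ss}, T.~Kutsia, J.~Levy, M.~Villaret, and Y.~Kutz. Nominal unification and matching of higher order expressions with recursive let. \emph{Fundamenta Informaticae} 185(3), 2022. arXiv:2102.08146.

\end{thebibliography}

\end{document}
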